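\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\parskip=\medskipamount
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\Jb}{\bar{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\grad}{grad}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}

\begin{document}

\title{Driven cofactor systems without nondegeneracy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} {\small Sarlet and Waeyaert reduced the Hamilton-Jacobi problem for the driven part of a driven cofactor system to that of an autonomous St\"ackel system. They assumed that the driving block $J_1$ of the special conformal Killing tensor is nonsingular and that a certain characteristic polynomial has functionally independent roots. We remove both assumptions. Where $J_1$ has constant corank $k$, a driven system with $n$ degrees of freedom splits into an autonomous natural system with $n-k$ degrees of freedom and a forced variational equation of a quotient of the driving system. The autonomous part is of St\"ackel type for all compatible forces if and only if the roots are simple. Simple roots turn out to force the driven metric to be flat, so that no curved driven metric satisfies the earlier assumptions.}
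\end{quote}

\section{Introduction}

A cofactor system is a mechanical system whose forces acquire a potential after multiplication by the cofactor tensor of a special conformal Killing tensor (scKt) $J$. Such systems were found in the Euclidean plane by Rauch-Wojciechowski, Marciniak and Lundmark \cite{WML}. They were extended to any dimension by Lundmark \cite{Lundmark} and to Riemannian manifolds by Crampin and Sarlet \cite{CS}; see also the review \cite{Benenti}. A system with two cofactor representations can generically be separated, at the price of a change of time which depends on the unknown solution \cite{RW,MB}.

Lundmark and Rauch-Wojciechowski \cite{LW} noticed that more can be said about Euclidean cofactor systems of the form
\[
\ddot y=F_1(y),\qquad \ddot x=-\pd{V}{x}(y,x),\qquad y\in\mathbb R^m,\quad x\in\mathbb R^n .
\]
Along a solution of the driving $y$-equations, the driven $x$-equations form a time-dependent Hamiltonian system, and under nondegeneracy assumptions its Hamilton-Jacobi equation can be separated. Sarlet and Vanbiervliet \cite{SV} defined driven cofactor systems on Riemannian manifolds, and Sarlet and Waeyaert \cite{SW} proved the separation theorem in that setting. If $P$ is the projector onto the driven directions, their theorem requires that the driving block $J_1$ of $J$ be nonsingular and that $\det(J-\lambda P)$ have $n$ functionally independent roots.

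Both requirements exclude natural examples. The first fails for two of the three H\'enon-Heiles cases mentioned in Section~7 of \cite{SW}. The second, as we shall see, fails whenever the driven metric is curved. The singular case in the plane is treated in \cite[Remark~7.6]{WML}. Other work on the subject concerns triangular Euclidean systems \cite{MR} and an intrinsic test for time-dependent separability \cite{WS}, and \cite{RP} is a recent account of integration from one or two integrals. We know of no treatment of general driven cofactor systems.

The purpose of this paper is to give one. Let $k$ be the corank of $J_1$. We construct a positive function $\Delta(y)$ and a time-dependent canonical transformation which take the driven Hamiltonian to the form
\[
\Delta^{-1}\bigl(\half G^{ab}(u)s_as_b+U(u)+\eps\,T_2(u)+\ell\,T_1(u)+Q(w,\sigma,t)\bigr).
\]
Here $(u,s)$ describe $n-k$ degrees of freedom and $(w,\sigma)$ the other $k$. The number $\eps$ is fixed by the driving solution, and $\ell$ is a first integral which is affine in $(w,\sigma)$. The function $Q$ generates a forced variational equation of a $k$-dimensional natural system hidden in the driving equations (Proposition~\ref{normal}). The time-dependent Hamilton-Jacobi equation therefore always reduces to a stationary one in the variables $u$ (Proposition~\ref{complete}). One might hope that the latter is always of St\"ackel type. This is false, and Proposition~\ref{criterion} gives the exact answer: it is so for all compatible forces precisely when the roots of $\det(J-\lambda P)$ are simple, whether or not they are constant.

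Several ideas are borrowed. The Schur complement of $J$, the modified momenta and the form of the generating function extend constructions of \cite{LW,SW}. Our decomposition of the tangent bundle is an instance of the splitting of geodesically equivalent metrics by Bolsinov and Matveev \cite{BM}, although we prove directly what we need. The new part is the analysis of the $k$ roots which escape to infinity, and of its consequences for the driven system in the original time. All results are local and hold where the rank of $J_1$ is locally constant, which is an open dense set. Driving solutions confined to the complement of that set are not treated.

Section~2 fixes notation and recalls two facts about cofactor systems. Section~3 studies the pencil $J-\lambda P$ for $J_1$ of arbitrary rank. In Section~4 we find two autonomous systems on quotients of the configuration space, and in Section~5 we build Darboux coordinates from them. The main results are in Section~6 and examples in Section~7. A genericity argument is deferred to an Appendix.

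\section{Preliminaries}

Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$. We write $\ip{\cdot}{\cdot}$ for $g$ and use it to identify vectors with 1-forms on $M$. The equations of motion are $\nabla_vv=F$, where $v=\dot q$ and $F$ is a vector field on $M$. A scKt is a symmetric type $(1,1)$ tensor $J$ such that
\begin{equation}
(\nabla_XJ)Y=\ip{\xi}{Y}X+\ip{X}{Y}\xi \label{sckt}
\end{equation}
for some vector field $\xi$. Where $J$ is nonsingular, it follows that
\begin{equation}
\grad\ln|\det J|=2J^{-1}\xi , \label{logdet}
\end{equation}
and the cofactor tensor is $\cof J=(\det J)J^{-1}$.

\begin{dfn}
A cofactor system is a triple $(g,F,J)$, where $J$ is a nonsingular scKt and the 1-form $(\cof J)F$ is closed. It is driven if there are local coordinates $(y^1,\dots,y^m,x^1,\dots,x^n)$, with $m,n\geq1$, in which
\[
g=g_1(y)+g_2(x),\qquad F=F_1(y)-P\grad V(y,x).
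\]
Here $P$ is the orthogonal projector onto the distribution $K$ spanned by the $x$-directions, and $F_1$ takes values in $K^\perp$.
\end{dfn}

This is the local form of the intrinsic definition, as derived in \cite{SV} and \cite[Section~2]{SW}. That definition also asks that the two parts be really coupled, an open condition which we never use. The distributions $K$ and $K^\perp$ are parallel, and (\ref{sckt}) shows that $J_1=(I-P)J|_{K^\perp}$ depends on $y$ only. Along a driving solution $y(t)$, the driven system has the Hamiltonian
\[
h(x,p,t)=\half g_2^{-1}(p,p)+V(y(t),x),\qquad p=Pv .
\]

We need two known facts, neither of which involves the rank of $J_1$ (see \cite{CS} and \cite[Sections~3 and~5]{SW}). First, $J_\lambda=J-\lambda P$ is a scKt with the same $\xi$ for each constant $\lambda$, and locally
\begin{equation}
(\cof J_\lambda)F=-\grad W(\lambda) \label{W}
\end{equation}
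for some $W(\lambda)$ which is polynomial in $\lambda$. The function
\[
H(\lambda)=\half\ip{(\cof J_\lambda)v}{v}+W(\lambda)
\]
is a first integral. Secondly, if the components of the 1-form $J^{-1}v$ are used as canonical momenta, then every function $f$ on phase space evolves according to
\begin{equation}
(\det J)\,\dot f=\{f,H(0)\}. \label{quasi}
\end{equation}

\section{The cofactor pair scheme for a singular driving block}

From now on we work near a point where $Z=\ker J_1\subset K^\perp$ has locally constant rank $k\geq0$. Then $E=JZ$ lies in $K$ and also has rank $k$, because $J$ is nonsingular. The idea is to count $E$ among the driving directions. We put
\[
D=K\cap E^\perp,\qquad D^\perp=K^\perp\oplus E,\qquad r=\operatorname{rank}D=n-k .
\]
Let $J_1'$ be the restriction of $J_1$ to $K^\perp\cap Z^\perp$, and let $C$ be the matrix of $J:Z\to E$ in orthonormal bases. On $D^\perp=Z\oplus(K^\perp\cap Z^\perp)\oplus E$, the bilinear form $\ip{J_\lambda\,\cdot}{\cdot}$ has the matrix
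\[
\begin{pmatrix}0&0&C^T\\0&J_1'&*\\C&*&*\end{pmatrix}.
\]
Its determinant is $\pm\Delta$, where $\Delta=(\det C)^2|\det J_1'|>0$ does not depend on $\lambda$. Hence $TM=D\oplus JD^\perp$, and every vector has a unique decomposition
\[
v=\bar v+JY_v,\qquad \bar v\in D,\quad Y_v\in D^\perp .
\]
We define $\theta v=PY_v\in E$. For $\nu\in Z$ we have $\ip{Y_v}{J\nu}=\ip{v-\bar v}{\nu}$, so that
\begin{equation}
\ip{\theta v}{J\nu}=\ip{v}{\nu},\qquad \ker\theta=Z^\perp\supset K . \label{theta}
\end{equation}
Note also that $\theta(JY)=PY$ for $Y\in D^\perp$, and that $E\subset JD^\perp$. Finally, for $X\in D$ we set
\[
\Jb X=\overline{JX},\qquad X^*=X-Y_{JX},\qquad \phi(\lambda)=\det(\Jb-\lambda).
\]
When $k=0$, we have $D=K$ and $\Delta=|\det J_1|$, and $\Jb$ is the tensor $\bar J_2$ of \cite{SW}.

\begin{lemma}\label{algebra}
For $X\in D$ and any vector $v$,
\begin{equation}
PX^*=X,\qquad JX^*=\Jb X,\qquad \ip{X^*}{v}=\ip{X}{\bar v}. \label{star}
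\end{equation}
The tensor $\Jb$ is symmetric, $\det J_\lambda=\pm\Delta\,\phi(\lambda)$, and
\begin{equation}
J_\lambda^{-1}v=\bigl((\Jb-\lambda)^{-1}\bar v\bigr)^*+Y_v+\lambda J^{-1}\theta v . \label{inverse}
\end{equation}
\end{lemma}
\begin{proof}
Since $JX\perp Z$, we have $\theta(JX)=0$, which gives $PX^*=X$. The relation $JX^*=\Jb X$ holds by definition. It implies $X^*\perp JD^\perp$, and the third relation follows.

Thus $J_\lambda X^*=(\Jb-\lambda)X$. The unimodular change of basis $X\mapsto X^*$, with $D^\perp$ kept fixed, makes the form $\ip{J_\lambda\,\cdot}{\cdot}$ block diagonal. One block is $\Jb-\lambda$ and the other is the matrix displayed above. This proves the symmetry and the determinant formula. As $J^{-1}PY\in Z$ for $Y\in D^\perp$, we also have $J_\lambda(Y+\lambda J^{-1}PY)=JY$, and (\ref{inverse}) follows.
\end{proof}

The roots of $\det(J-\lambda P)$ are therefore the $r$ eigenvalues of $\Jb$, and they are real. We absorb the constant sign $\pm$ into $\cof J_\lambda$, $W$ and $H$, so that (\ref{W}) and (\ref{quasi}) hold with $\Delta\phi(\lambda)$ in place of $\det J_\lambda$. Put
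\[
\zeta=Y_\xi,\qquad T_1=\tr\Jb,\qquad T_2=\half\bigl((\tr\Jb)^2+\tr\Jb^2\bigr),
\]
and let $\nabla^E$ be the connection on $E$ obtained from $\nabla$ by orthogonal projection.

\begin{lemma}\label{derivatives}
If $\nu$ is a section of $Z$ depending on $y$ only, then $J\nu$ is parallel along $K$. The function $\Delta$ depends on $y$ only, and
\begin{gather}
\grad\ln\Delta=2\zeta,\qquad \ip{\zeta}{v}=\ip{\xi}{Y_v}, \label{dDelta}\\
\grad T_1=2\bar\xi^*,\qquad \grad T_2=2\bigl((\Jb+T_1)\bar\xi\bigr)^*,\qquad \grad\phi=2\bigl(\cof(\Jb-\lambda)\bar\xi\bigr)^*. \label{dT}
\end{gather}
For sections $Y$ of $D^\perp$ and $X$ of $D$, and arbitrary vector fields $v_1,v_2$,
\begin{gather}
\ip{\nabla_{v_1}Y}{X}=\ip{\theta v_1}{PY}\ip{\bar\xi}{X}, \label{second}\\
\nabla^E_{v_1}(\theta v_2)=\theta\nabla_{v_1}v_2-\ip{\zeta}{v_2}\,\theta v_1 . \label{dtheta}
\end{gather}
\end{lemma}
\begin{proof}
For any section $\nu$ of $Z$, equation (\ref{sckt}) gives
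\[
\nabla_v(J\nu)=\ip{\xi}{\nu}v+\ip{v}{\nu}\xi+J\nabla_v\nu .
\]
The left-hand side lies in $K$, while $\nabla_v\nu\in K^\perp$. Taking $v=\nu$ and pairing with $\nu$, we find $2\ip{\xi}{\nu}|\nu|^2=0$. Hence $\xi\perp Z$, so $\theta\xi=0$ and $\zeta\in K^\perp$. Substituting $\xi=\bar\xi+J\zeta$ yields
\begin{equation}
\nabla_v(J\nu)=\ip{v}{\nu}\bar\xi+J\nu_1,\qquad \nu_1=\nabla_v\nu+\ip{v}{\nu}\zeta . \label{dJnu}
\end{equation}
Here $\nu_1\in K^\perp$ and $J\nu_1\in K$, so $\nu_1\in Z$. Thus (\ref{dJnu}) is the decomposition of $\nabla_v(J\nu)$ along $D\oplus E$. This proves the first assertion and, in view of (\ref{theta}), also (\ref{second}).

Next differentiate $\ip{\theta v_2}{J\nu}=\ip{v_2}{\nu}$ along $v=v_1$. Since $\ip{\theta v_2}{J\nu_1}=\ip{v_2}{\nu_1}$, we get
\[
\ip{\nabla^E_{v_1}(\theta v_2)}{J\nu}=\ip{\nabla_{v_1}v_2}{\nu}-\ip{v_1}{\nu}\ip{\zeta}{v_2},
\]
which is (\ref{dtheta}).

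Finally, (\ref{logdet}) for $J_\lambda$ and Lemma~\ref{algebra} give
\[
\grad\ln\Delta+\grad\ln|\phi|=2\zeta+2\bigl((\Jb-\lambda)^{-1}\bar\xi\bigr)^* .
\]
Expand at $\lambda=\infty$, using $\ln|\phi|=r\ln|\lambda|-\sum_{j\geq1}\tr\Jb^j/(j\lambda^j)$. The constant term gives $\grad\ln\Delta=2\zeta\in K^\perp$, and the remaining terms give (\ref{dT}). Moreover $\ip{\zeta}{v}=\ip{J\zeta}{Y_v}=\ip{\xi}{Y_v}$.
\end{proof}

In particular $E$ and $D$ are parallel along $K$. So $D$ is integrable, its leaves are totally geodesic, and $\Delta$ is constant on each of them.

\section{Two induced autonomous systems}

We first show that the geometric data descend to two quotients of $M$.

\begin{prop}\label{quotients}
{\rm(i)} The distribution $JD^\perp$ is integrable. Let $u:M\to\bar M$ be the projection onto its $r$-dimensional local leaf space. There are a Riemannian metric $G$ on $\bar M$ and a scKt $L$ for $G$ such that
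\[
G(u_*X,u_*X)=\Delta^{-1}|X|^2,\qquad L\,u_*X=u_*\Jb X\qquad (X\in D).
\]
{\rm(ii)} The distribution $Z^\perp$ is integrable. The projection $z:M\to M_0$ onto its $k$-dimensional local leaf space depends on $y$ only, and $G_0(z_*v,z_*v)=\Delta^{-1}|\theta v|^2$ defines a Riemannian metric on $M_0$.
\end{prop}
\begin{proof}
(i) For sections $Y_1,Y_2$ of $D^\perp$, equation (\ref{sckt}) gives
\[
[JY_1,JY_2]=J\bigl(\nabla_{JY_1}Y_2-\nabla_{JY_2}Y_1+\ip{\xi}{Y_2}Y_1-\ip{\xi}{Y_1}Y_2\bigr).
\]
By (\ref{second}), the $D$-components of the first two terms both equal $\ip{PY_1}{PY_2}\bar\xi$ and cancel. So $JD^\perp$ is integrable.

Let $f$ be a function of $u$ and put $a=\grad f$. Then $a\perp JD^\perp$, so $a=X^*$ for some $X\in D$, and both $Pa=X$ and $Ja=\Jb X$ lie in $D$. Differentiating $\ip{a}{JY}=0$, where $Y$ is a section of $D^\perp$, and using (\ref{sckt}) and (\ref{second}), we obtain
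\begin{equation}
\ip{\nabla_va}{JY}=-\ip{\xi}{Y}\ip{a}{v}-\ip{v}{Y}\ip{a}{\xi}-\ip{\theta v}{PY}\ip{Ja}{\bar\xi}. \label{hess}
\end{equation}
For $v\in D$ only the first term survives. The Hessian $\nabla a$ is symmetric and $\ip{(\nabla_{JY}J)a}{a}=0$. Hence the derivatives of $\ip{Pa}{a}$ and $\ip{Ja}{a}$ along $JY$ are $-2\ip{\xi}{Y}$ times these functions. By (\ref{dDelta}), the products $\Delta|X|^2$ and $\Delta\ip{\Jb X}{X}$ are then functions of $u$. They define $G^{-1}(df,df)$ and $G^{-1}(L\,df,df)$.

The map $u$ is a homothety on each leaf of $D$, so it remains to check that $\Jb$ is a scKt on such a leaf. For vector fields $X_1,X_2$ tangent to it,
\[
\nabla_{X_1}(\Jb X_2)=\nabla_{X_1}(JX_2^*)=\ip{\bar\xi}{X_2}X_1+\ip{X_1}{X_2}\xi+J\nabla_{X_1}X_2^* .
\]
As $\nabla_{X_1}(X_2^*-X_2)\in D^\perp$, projection onto $D$ along $JD^\perp$ gives (\ref{sckt}) for $\Jb$ and $\bar\xi$.

(ii) For $\vartheta=\Delta^{-1/2}\theta$, equations (\ref{dDelta}) and (\ref{dtheta}) become
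\begin{equation}
\nabla^E_{v_1}(\vartheta v_2)=\vartheta\nabla_{v_1}v_2-\ip{\zeta}{v_2}\vartheta v_1-\ip{\zeta}{v_1}\vartheta v_2 . \label{dvartheta}
\end{equation}
It follows that
\begin{equation}
\nabla^E_{v_1}(\vartheta v_2)-\nabla^E_{v_2}(\vartheta v_1)=\vartheta[v_1,v_2]. \label{torsion}
\end{equation}
Hence $Z^\perp=\ker\vartheta$ is integrable, and $z$ depends on $y$ only because $K\subset Z^\perp$. If $v_1\in Z^\perp$ and $v_2$ is projectable, then (\ref{torsion}) says that $\nabla^E_{v_1}(\vartheta v_2)=0$. So $|\vartheta v_2|^2$ is a function of $z$.
\end{proof}

The map $\vartheta$ identifies $z^*TM_0$ with $E$. Since $\nabla^E$ is metric and satisfies (\ref{torsion}), the Koszul formula shows that it corresponds to the Levi-Civita connection $\nabla^{G_0}$.

Call a function $U$ on $\bar M$ \emph{admissible} if $\cof(L-\lambda)\,dU$ is closed for all $\lambda$. The functions $\phi$, $T_1$ and $T_2$ live on $\bar M$. By (\ref{dT}) we have $dT_2=(L+T_1)dT_1$ and
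\begin{equation}
\cof(L-\lambda)\,dT_1=d\phi,\qquad \cof(L-\lambda)\,dT_2=d\bigl((\lambda+T_1)\phi\bigr), \label{admT}
\end{equation}
so $T_1$ and $T_2$ are admissible. We introduce a new time by $d\tau=dt/\Delta(y)$ and denote $d/d\tau$ by a prime. Note that $\tau$ is determined by the driving solution alone.

\begin{prop}\label{dynamics}
There are a function $U_0$ on $M_0$, an admissible function $U$ on $\bar M$, and a function $W_1$ on $M$ which is constant along $D$, such that
\[
\eps=\half\Delta|\theta v|^2+U_0,\qquad
\ell=\half\Delta\bigl(\ip{JY_v}{Y_v}-T_1|\theta v|^2\bigr)+W_1
\]
are first integrals and every solution of the full system satisfies
\begin{align}
\nabla^{G_0}_{z'}z'&=-\grad_{G_0}U_0, \label{zeq}\\
\nabla^{G}_{u'}u'&=-\grad_GU-\ell\,\grad_GT_1-\eps\,\grad_GT_2 . \label{ueq}
\end{align}
\end{prop}
\begin{proof}
By (\ref{W}) and (\ref{inverse}),
\begin{equation}
\grad W(\lambda)=-\Delta\bigl(\cof(\Jb-\lambda)\bar F\bigr)^*-\Delta\phi\,(Y_F+\lambda J^{-1}\theta F). \label{gradW}
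\end{equation}
We may thus take $W$ of degree at most $r+1$ in $\lambda$. Division by $\phi$ defines $W_1$, $U_0$ and a remainder $\bar W$ of degree less than $r$:
\[
W=\bar W+\phi\,\bigl(W_1+(\lambda+T_1)U_0\bigr).
\]
Along $JD^\perp$ the functions $\phi$ and $T_1$ are constant, and the starred term in (\ref{gradW}) does not contribute. Uniqueness of division shows that $\bar W$ is a function of $u$, and that $\grad U_0+\Delta J^{-1}\theta F$ is orthogonal to $JD^\perp$.

Along $D$ only the starred term contributes. Put $\bar\mu=G(\Delta^2u_*F,\cdot)$, so that $\bar\mu(u_*X)=\Delta\ip{\bar F}{X}$ for $X\in D$. Using (\ref{admT}), we find on each leaf of $D$
\[
d\bar W+\cof(L-\lambda)\bigl(\bar\mu+W_1dT_1+U_0dT_2\bigr)=-\phi\,\bigl(dW_1+(\lambda+T_1)dU_0\bigr).
\]
The left-hand side has degree less than $r$, so both sides vanish. Hence $W_1$ and $U_0$ are constant along $D$. It follows that $\grad U_0=-\Delta J^{-1}\theta F\in Z$, so $U_0$ is a function of $z$. Let $U$ be $(-1)^{r-1}$ times the coefficient of $\lambda^{r-1}$ in $\bar W$. Then
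\begin{equation}
\bar\mu=-dU-W_1dT_1-U_0dT_2,\qquad d\bar W=\cof(L-\lambda)\,dU, \label{mubar}
\end{equation}
and $U$ is admissible. Furthermore (\ref{inverse}) gives
\begin{equation}
H(\lambda)=\half\Delta\ip{\cof(\Jb-\lambda)\bar v}{\bar v}+\bar W+\phi\,\bigl(\ell+(\lambda+T_1)\eps\bigr). \label{Hsplit}
\end{equation}
The coefficients of $\lambda^{r+1}$ and $\lambda^r$ are $(-1)^r\eps$ and $(-1)^r\ell$, which are therefore first integrals.

Along a solution, (\ref{dDelta}) and (\ref{dvartheta}) give $\nabla^E_v(\Delta\vartheta v)=\Delta\vartheta F$, that is, $\nabla^{G_0}_{z'}z'=\Delta^2z_*F$. For any vector $v_1$,
\[
G_0(\Delta^2z_*F,z_*v_1)=\Delta\ip{\theta F}{\theta v_1}=\Delta\ip{J^{-1}\theta F}{v_1}=-v_1(U_0).
\]
This proves (\ref{zeq}).

For a function $f$ of $u$ with gradient $a$, equation (\ref{dDelta}) gives
\[
f''=\Delta^2\bigl(\ip{\nabla_va}{v}+\ip{a}{F}+2\ip{\xi}{Y_v}\ip{a}{v}\bigr).
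\]
Insert $v=\bar v+JY_v$ in the Hessian and apply (\ref{hess}). The cross term cancels the last term above, and we are left with
\[
f''=\Delta^2\bigl(\ip{\nabla_{\bar v}a}{\bar v}+\ip{a}{F}-\ip{JY_v}{Y_v}\ip{a}{\bar\xi}-|\theta v|^2\ip{a}{\Jb\bar\xi}\bigr).
\]
The leaves of $D$ are totally geodesic and homothetic to $\bar M$, so the first term is the $G$-Hessian of $f$ evaluated on $(u',u')$. Thus
\[
\nabla^G_{u'}u'=\Delta^2u_*\bigl(F-\ip{JY_v}{Y_v}\bar\xi-|\theta v|^2\Jb\bar\xi\bigr).
\]
By (\ref{dT}), $2\Delta u_*\bar\xi=\grad_GT_1$ and $2\Delta u_*\Jb\bar\xi=\grad_GT_2-T_1\grad_GT_1$. Together with (\ref{mubar}), this gives (\ref{ueq}).
\end{proof}

The integral $\eps=\half G_0(z',z')+U_0$ is the energy of (\ref{zeq}), and depends only on the driving variables. If $k=0$, we can take $\eps=0$, and $\ell$ is up to sign the driving integral $E^1$ of \cite{SW}. If $k>0$, then $\ell$ involves the driven variables.

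\section{Darboux coordinates adapted to the splitting}

We still have to describe the motion along $E$. Choose coordinates $u^a$ on $\bar M$ and $z^A$ on $M_0$, and complete the latter to driving coordinates $y=(z^A,b^\kappa)$. The vector fields $J\,dz^A$ are parallel along $K$ by Lemma~\ref{derivatives}. Hence there are functions $w^A(y,x)$ with
\[
P\,dw^A=J\,dz^A .
\]
The differentials of $z,b,w$ span $D^\perp$. So $(z,b,w,u)$ are coordinates on $M$, and the $\partial/\partial u^a$ span $D$. The momenta used in (\ref{quasi}) are defined by
\[
J^{-1}v=\check s_a\,du^a+\sigma_A\,dz^A+\eta_\kappa\,db^\kappa+\pi_A\,dw^A .
\]
By (\ref{inverse}), the first term is $(\Jb^{-1}\bar v)^*$ and the other three add up to $Y_v$.

\begin{lemma}\label{darboux}
In these coordinates,
\begin{equation}
\eps=\half G_0^{AB}(z)\pi_A\pi_B+U_0(z),\qquad
\ell=\sigma_A\pd{\eps}{\pi_A}+w^A\pd{\eps}{z^A}+\ell_0(z,\pi,b,\eta) \label{epsell}
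\end{equation}
for some function $\ell_0$. The variables $\pi$ and $\eta$ are functions of $(y,\dot y)$, and along every solution
\begin{equation}
(w^A)'=\pd{\ell}{\pi_A}+T_1\pd{\eps}{\pi_A},\qquad \sigma_A'=-\pd{\ell}{z^A}-T_1\pd{\eps}{z^A}. \label{weq}
\end{equation}
\end{lemma}
\begin{proof}
We have $\theta v=\pi_AJ\,dz^A$. For any $v_1$, therefore, (\ref{theta}) gives
\[
G_0(z',z_*v_1)=\ip{\theta v}{\theta v_1}=\pi_A\,dz^A(v_1).
\]
So $\pi$ is the momentum of the system (\ref{zeq}). This proves the formula for $\eps$, together with
\begin{equation}
z'=\partial\eps/\partial\pi,\qquad \pi'=-\partial\eps/\partial z . \label{zham}
\end{equation}

The function $\ell$ does not involve $\check s$, and we claim that it does not involve $u$ either. For fixed momenta, $Y=Y_v$ is a gradient, and $PY$ is parallel along $K$. For $X\in D$, equations (\ref{sckt}), (\ref{second}) and (\ref{dT}) give
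\[
X\ip{JY}{Y}=2\ip{\nabla_XY}{JY}=2\ip{\nabla_{JY}Y}{X}=2|PY|^2\ip{\bar\xi}{X}=|PY|^2X(T_1).
\]
As $\Delta$ and $W_1$ are constant along $D$, we get $X(\ell)=0$, as claimed.

The first two terms of (\ref{Hsplit}) at $\lambda=0$ depend only on $(u,\check s)$. Hence (\ref{quasi}) implies
\[
f'=\{f,\ell\}+T_1\{f,\eps\}
\]
for each of the coordinates $f$ other than $u$ and $\check s$. For $f=w,\sigma$ this is (\ref{weq}). For $f=z,\pi$ it reads $z'=\partial\ell/\partial\sigma$ and $\pi'=-\partial\ell/\partial w$. A solution passes through every point of phase space, so comparison with (\ref{zham}) gives the formula for $\ell$.

Finally $b'=\partial\ell_0/\partial\eta$. The function $\ell_0$ is quadratic in $\eta$, with Hessian $\Delta\ip{J_1db^\kappa}{db^{\kappa'}}$. This matrix is invertible, because the $db^\kappa$ span a complement of $\ker J_1$. So $\eta$ is determined by $(y,\dot y)$.
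\end{proof}

Now put $s=G(u',\cdot)$, and let $d_2$ denote the differential with respect to $x$.

\begin{lemma}\label{shift}
There is a function $\Psi(x,y,\dot y)$ such that the driven momentum is
\[
p=s_a\,d_2u^a+\sigma_A\,d_2w^A+d_2\Psi .
\]
\end{lemma}
\begin{proof}
We have $p=\bar v+\sigma_AJ\,dz^A+PJY$, where $Y=\eta_\kappa db^\kappa+\pi_Adw^A$. The first two terms are $s_ad_2u^a$ and $\sigma_Ad_2w^A$. It remains to show that $PJY$ is $d_2$-closed when $\eta$ and $\pi$ are held constant.

Both $Y$ and $\nu=\pi_Adz^A$ are then gradients, and $PY=J\nu$. For $X_1,X_2\in K$,
\[
\ip{\nabla_{X_1}Y}{JX_2}=\ip{\nabla_{JX_2}(J\nu)}{X_1}=\ip{X_2}{Y}\ip{\xi}{X_1}+\ip{\nabla_{JX_2}\nu}{JX_1}.
\]
Consequently
\begin{align*}
\ip{\nabla_{X_1}(JY)}{X_2}={}&\ip{\xi}{Y}\ip{X_1}{X_2}+\ip{X_1}{Y}\ip{\xi}{X_2}\\
&+\ip{X_2}{Y}\ip{\xi}{X_1}+\ip{\nabla_{JX_2}\nu}{JX_1},
\end{align*}
which is symmetric in $X_1$ and $X_2$.
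\end{proof}

\section{Reduction and separability of the driven system}

Fix a driving solution $y(t)$. By Lemma~\ref{darboux}, the quantities $z,\pi,b,\eta$ are now known functions of time, $\eps$ is a constant, and $\ell$ is an affine function of $(w,\sigma)$. Define
\begin{align}
\bar H&=\half G^{ab}s_as_b+U+\eps\,T_2+\ell\,T_1, \label{Hbar}\\
Q&=\half\frac{\partial^2\eps}{\partial\pi_A\partial\pi_B}\sigma_A\sigma_B
+\frac{\partial^2\eps}{\partial z^A\partial\pi_B}w^A\sigma_B
+\half\frac{\partial^2\eps}{\partial z^A\partial z^B}w^Aw^B
+\pd{\ell_0}{\pi_A}\sigma_A+\pd{\ell_0}{z^A}w^A, \nonumber
\end{align}
where the coefficients of $Q$ are evaluated along the driving solution. The quadratic part of $Q$ is the Hamiltonian of the variational equations of (\ref{zham}). We can now state the main result.

\begin{prop}\label{normal}
Consider any driven cofactor system, near a point where $J_1$ has constant corank $k$. Along every driving solution, the function
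\[
\mathcal F(x,s,\sigma,t)=s_au^a(y(t),x)+\sigma_Aw^A(y(t),x)+\Psi(x,y(t),\dot y(t))
\]
generates a canonical transformation $(x,p)\mapsto(u,w,s,\sigma)$ which takes $h$ to
\[
\Delta^{-1}(\bar H+Q),
\]
up to an additive function of time. The function $\ell$ is a first integral of this Hamiltonian, and also of $\Delta^{-1}Q$.
\end{prop}
\begin{proof}
By Lemma~\ref{shift}, $\mathcal F$ generates exactly the change to the variables of Section~5. In these variables the motion is governed by (\ref{ueq}) and (\ref{weq}). From (\ref{epsell}) we read off
\[
\pd{Q}{\sigma}=\pd{\ell}{\pi},\qquad \pd{Q}{w}=\pd{\ell}{z},\qquad
\pd{\ell}{\sigma}=\pd{\eps}{\pi},\qquad \pd{\ell}{w}=\pd{\eps}{z}.
\]
So (\ref{ueq}) and (\ref{weq}) are Hamilton's equations for $\bar H+Q$ in the time $\tau$. Two Hamiltonians with the same equations of motion differ by a function of time. The last assertion follows from Proposition~\ref{dynamics}, since $\ell$ commutes with $\bar H$ in the variables $(u,w,s,\sigma)$.
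\end{proof}

We absorb the additive function of time into $\Psi$. Using the affine flow of $Q$ as a further canonical transformation removes $Q$ and turns $\ell$ into a time-independent affine function. Every driven Hamiltonian is thus equivalent to $\Delta^{-1}$ times an autonomous one.

The flow of $Q$ requires no new differential equation to be solved once the general driving solution is known. Its linear part is the derivative of $(z,\pi)$ with respect to the initial values, at fixed $\tau$, and the rest follows by variation of constants. If $k=1$, the single solution $y(t)$ suffices. Indeed $(z',\pi')$ solves the variational equations, and a second solution follows by a quadrature; if $(z',\pi')$ vanishes, these equations have constant coefficients.

Call an instant a turning point if $z'=0$ and $\pi'\neq0$ there. Turning points are isolated, and there are none if $k=0$.

\begin{prop}\label{complete}
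Let $\Sigma(u;\alpha,\ell)$, with $\alpha\in\mathbb R^r$, be a complete integral of the stationary equation $\bar H(u,\partial\Sigma/\partial u)=\alpha_1$, in which $\ell$ is a parameter. Near any instant $\tau_0$ which is not a turning point, the Hamilton-Jacobi equation of $h$ has a complete integral
\[
S=\Psi+\Sigma_0(w,\tau;\beta)+\Sigma(u;\alpha,\ell(\beta))-\alpha_1\tau,\qquad\beta\in\mathbb R^k .
\]
Here $\ell(\beta)$ is affine, and $\Sigma_0$ is a polynomial of degree at most two in $w$, obtained from the flow of $Q$ by a quadrature. For $r=0$ the last two terms are absent.
\end{prop}
\begin{proof}
Choose a symmetric matrix $\Lambda$ with $\Lambda z'=\pi'$ at $\tau_0$. By (\ref{epsell}) and (\ref{zham}), $\ell=z'\cdot\sigma-\pi'\cdot w+\ell_0$. So at $\tau_0$ it takes the constant value $\ell(\beta)=z'\cdot\beta+\ell_0$ on the affine Lagrangian subspace $\sigma=\Lambda w+\beta$.

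For $\tau$ near $\tau_0$, the flow of $Q$ carries this subspace to the graph of $\partial\Sigma_0/\partial w$, with $\Sigma_0$ of degree at most two. Adjusting its constant term, we have $\partial\Sigma_0/\partial\tau+Q=0$ on the graph. The flow preserves $\ell$, so $\ell=\ell(\beta)$ there as well. Hence $S-\Psi$ solves the Hamilton-Jacobi equation of $\bar H+Q$, and $S$ solves that of $h$ by Proposition~\ref{normal}. The matrix of mixed derivatives with respect to $(u,w)$ and $(\alpha,\beta)$ is block triangular. Its diagonal blocks at $\tau_0$ are $\partial^2\Sigma/\partial u\,\partial\alpha$ and the identity, so $S$ is complete.
\end{proof}

It remains to decide when $\bar H$ is of St\"ackel type, that is, separable in orthogonal coordinates. We restrict to the open dense set where the distinct roots $\lambda_1,\dots,\lambda_N$ of $\det(J-\lambda P)$ have locally constant multiplicities $r_1,\dots,r_N$. These roots are the eigenvalues of $L$. We use Levi-Civita's normal form for a scKt of a Riemannian metric (see \cite{LC} and \cite[Section~2.1]{BM}). It provides coordinates $u=(u_1,\dots,u_N)$, with $u_i\in\mathbb R^{r_i}$, in which $L$ is $\lambda_i$ times the identity on the $i$-th block and
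\[
G=\sum_i\Pi_i\,G_i(u_i),\qquad \Pi_i=\prod_{j\neq i}(\lambda_i-\lambda_j).
\]
Each $G_i$ is a definite metric in the variables $u_i$. The root $\lambda_i$ depends on $u_i$ only, and is constant if $r_i\geq2$.

In these coordinates, the admissible functions are exactly those of the form
\begin{equation}
U=\sum_iU_i(u_i)/\Pi_i . \label{multiplier}
\end{equation}
To see this, divide $\cof(L-\lambda)$ by $\prod_j(\lambda-\lambda_j)^{r_j-1}$, which has constant coefficients. Admissibility becomes
\[
d\mathcal W=\sum_i\prod_{j\neq i}(\lambda-\lambda_j)\,d_{u_i}U
\]
for some polynomial $\mathcal W(\lambda)$ of degree less than $N$, in which $\lambda^{N-1}$ has coefficient $U$. This relation holds if and only if each $U_i=\mathcal W(\lambda_i)$ depends on $u_i$ only. Lagrange interpolation then gives (\ref{multiplier}).

\begin{prop}\label{criterion}
Write $U+\eps T_2+\ell T_1=\sum_i\tilde U_i(u_i)/\Pi_i$. The stationary Hamilton-Jacobi equation of $\bar H$ splits, with $\Sigma=\sum_i\Sigma_i(u_i)$, into the equations
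\begin{equation}
\half G_i^{-1}(d\Sigma_i,d\Sigma_i)+\tilde U_i=\alpha_1\lambda_i^{N-1}+\dots+\alpha_N,\qquad i=1,\dots,N. \label{separated}
\end{equation}
{\rm(i)} If all roots are simple, then $\bar H$ is of St\"ackel type for all $\eps$ and $\ell$, and
\[
\tilde U_i=U_i+\eps\lambda_i^{r+1}+\ell\lambda_i^r .
\]
{\rm(ii)} Suppose $r_i\geq2$ for some $i$. For every function $f(u_i)$, replacing $V$ by $V+f/(\Delta\Pi_i)$ gives a driven cofactor system with the same $g$, $J$ and driving equations, in which $\tilde U_i$ is replaced by $\tilde U_i+f$. For given $\eps$ and $\ell$, and all $f$ in a residual subset of $C^\infty$, its Hamiltonian $\bar H+f/\Pi_i$ is not of St\"ackel type on any open set.
\end{prop}
\begin{proof}
The potential of $\bar H$ is admissible, so it has the stated form. Dividing (\ref{separated}) by $\Pi_i$ and summing over $i$ gives $\bar H=\alpha_1$.

If all roots are simple, then $N=r$ and (\ref{separated}) is a system of ordinary differential equations in orthogonal coordinates. Its St\"ackel matrix is the Vandermonde matrix of the roots, which is invertible. The formula for $\tilde U_i$ follows from the identities $T_j=\sum_i\lambda_i^{r-1+j}/\Pi_i$ for $j=1,2$.

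In (ii), write $\grad(f/\Pi_i)=X^*$ with $X\in D$. The additional force is $-\Delta^{-1}X$. By (\ref{inverse}), it adds to $(\cof J_\lambda)F$ the pull-back of $-\cof(L-\lambda)\,d(f/\Pi_i)$, which is closed by (\ref{multiplier}). So the new system is again a driven cofactor system. In the proof of Proposition~\ref{dynamics} only $\bar W$ changes, and $U$ increases by $f/\Pi_i$. The last assertion is proved in the Appendix.
\end{proof}

The obstruction in (ii) is easy to interpret. Since $\lambda_i$ is constant, the $i$-th equation (\ref{separated}) is the Hamilton-Jacobi equation of a natural system with at least two degrees of freedom and a completely arbitrary potential. Our last result shows that this situation is unavoidable when the driven metric is curved.

\begin{prop}\label{flat}
Where the roots of $\det(J-\lambda P)$ are simple, the metric $g_2$ is flat. In particular, $g_2$ is flat under the assumptions of the separation theorem of \cite{SW}.
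\end{prop}
\begin{proof}
Denote the symmetric product by $\odot$ and the curvature by $R$. The Ricci identity applied to (\ref{sckt}) reads
\[
[R(X_1,X_2),J]=X_2\odot\nabla_{X_1}\xi-X_1\odot\nabla_{X_2}\xi .
\]
For nonzero $X_1\in K^\perp$ and $X_2\in K$, the left-hand side vanishes. Unique factorization in the symmetric algebra then gives $\nabla_{X_1}\xi=cX_1$ and $\nabla_{X_2}\xi=cX_2$, with the same $c$. Hence $\nabla\xi=cI$, a special case of an equation familiar from metrics with degree of mobility at least three \cite{KM}. It follows that every curvature operator commutes with $J$.

Now let $R=R(X_1,X_2)$ with $X_1,X_2\in K$. This operator annihilates $K^\perp$, hence also $E=JZ$. Being skew, it takes values in $D$. For $X\in D$ we have $R\Jb X=RJX^*=JRX$. This vector lies in $D$, so it equals $\Jb RX$. A skew operator which commutes with a symmetric operator with simple eigenvalues is zero, so $R=0$. Finally, functionally independent roots are simple on a dense set, and the last statement follows by continuity.
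\end{proof}

To sum up, the reduction to the autonomous Hamiltonian (\ref{Hbar}) needs neither of the assumptions of \cite{SW}. For given $g$, $J$ and driving forces, this Hamiltonian is of St\"ackel type for all compatible potentials $V$ if and only if the roots are simple. In that case, once the above coordinates are known, the driven system is integrated by quadratures. One driving solution is enough for this if $k\leq1$, and the general driving solution is enough for every $k$. Propositions~4 and~5 of \cite{SW} are the case in which $k=0$ and the roots themselves can serve as the coordinates $u$.

\section{Examples}

The two H\'enon-Heiles cases with $J_1=0$ mentioned in \cite[Section~7]{SW} have $k=n=1$ and $r=0$. Only $Q$ remains, and the driven equation is solved by quadratures along each driving solution.

Both parts of the normal form occur in our next example. On Euclidean $\mathbb R^3$, with coordinates $(y,x_1,x_2)$, take
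\[
J=\begin{pmatrix}0&1&y\\1&0&x_1\\y&x_1&2x_2\end{pmatrix},\qquad
\det(J-\lambda P)=\lambda(1+y^2)-2(x_2-yx_1),
\]
in a region where $x_2\neq yx_1$. Here $k=r=1$, and $E$ is spanned by $\partial_{x_1}+y\,\partial_{x_2}$, so it rotates as $y$ varies. We find
\[
\Delta=1+y^2,\qquad u=\frac{x_2-yx_1}{1+y^2},\qquad w=x_1+yx_2,\qquad G=du^2,\qquad L=2u .
\]
The choice $F_1=0$, $V=U(u)/\Delta$ gives a driven cofactor system for every function $U$. Along $y=t$, the driven potential is
\[
V(x,t)=\frac{1}{1+t^2}\,U\!\left(\frac{x_2-tx_1}{1+t^2}\right),
\]
and we have $\tau=\arctan t$, $\eps=\half$ and $\ell=\dot x_1+t\dot x_2-x_2$. Since $T_1=2u$ and $T_2=4u^2$, the equations of motion reduce to
\[
u''=-\frac{dU}{du}-4u-2\ell,\qquad (w/\Delta)'=\ell+2u ,
\]
as can also be checked by direct substitution.

For $k\geq2$, a single driving solution is in general not enough for integration by quadratures. On $\mathbb R^2\times\mathbb R^2$, let $J$ interchange the two factors, so that $k=2$. With $W(0)=x\cdot\grad U_0(y)$, the equations are
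\[
\ddot y=-\grad U_0,\qquad \ddot x=-(\operatorname{Hess}U_0)\,x .
\]
For $U_0=\half y_1y_2^2$, the driving system has the solution $y=(t,0)$. Along it, $x_2$ satisfies the Airy equation $\ddot x_2+tx_2=0$, which has no nonzero Liouvillian solution \cite{Kaplansky}.

Finally, we give a curved example. Let $g_2=d\rho^2+\rho^2g_0$ be the cone over any Riemannian metric $g_0$, and let $g_1=dy^2$ with $y>0$. The vector field $\xi=y\,\partial_y+\rho\,\partial_\rho$ satisfies $\nabla\xi=I$, so $J=\xi\otimes\xi+P$ is a scKt. We have $k=0$, $\Delta=y^2$ and $L=I$. The map $u$ replaces $\rho$ by $\rho/y$ and keeps the point of the base. For arbitrary functions $F_1$ and $U$, the potential
\[
V=\frac{U(u)}{y^2}-\frac{F_1(y)}{2y}\,\rho^2
\]
defines a driven cofactor system. Up to a constant, $\bar H$ is the natural Hamiltonian on the cone with potential $U$. Thus every natural system on a cone occurs as a reduced system. In the flat case this is the classical rescaling of Ermakov type, as in \cite{LL}.

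\section{Appendix}

We prove the last assertion of Proposition~\ref{criterion}. Put $\tilde U=U+\eps T_2+\ell T_1$, and let $\Omega$ be a connected open subset of the coordinate domain. The Killing tensors of valence two of $G$ on $\Omega$ form a finite-dimensional space $\mathcal K$. For $B\in\mathcal K$, define
\[
\mathcal T_f(B)=d\bigl(B\,d(\tilde U+f/\Pi_i)\bigr).
\]
The kernel of $\mathcal T_f$ consists of the leading parts of the quadratic first integrals of $\bar H+f/\Pi_i$, at least after shrinking $\Omega$ to a ball. Let $\mathcal K_0$ be the subspace of those $B$ for which $\mathcal T_f(B)$ does not depend on $f$.

Suppose that $\ker\mathcal T_f\subset\mathcal K_0$. We show that $\bar H+f/\Pi_i$ is then not of St\"ackel type on $\Omega$. Let $B\in\mathcal K_0$, and let $l$ be an affine function of $u_i$ which vanishes at a given point. Adding $\half l^2$ to $f$ changes $\mathcal T_f(B)$ at that point by $\Pi_i^{-1}dl\wedge B\,dl$, which must therefore be zero. Hence $B$ acts as a scalar on the span of the $du_i$. A St\"ackel system, however, has $r$ quadratic integrals whose leading parts are diagonal and pointwise linearly independent. At a given point, each of the $r$ projectors onto the coordinate directions would then be the value of an element of $\ker\mathcal T_f$. A projector of rank one which acts as a scalar on a space of dimension at least two vanishes on that space. This is impossible, because the projectors add up to the identity.

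The set of $f$ with $\ker\mathcal T_f\subset\mathcal K_0$ is open. Indeed, $\ker\mathcal T_f\cap\mathcal K_0$ does not depend on $f$, and the condition says that $\mathcal T_f$ is injective on a fixed complement of this subspace. Injectivity can be tested at finitely many points, where it depends only on the 2-jet of $f$.

The same set is dense. Given $f$ and a finite set of points of $\Omega$, initially empty, let $\mathcal N$ be the space of those $B$ for which $\mathcal T_f(B)$ vanishes at these points. Suppose that $\mathcal N$ contains some $B\notin\mathcal K_0$. Then $d(B\,d(f_1/\Pi_i))\neq0$ on an open set, for some function $f_1(u_i)$. Choose a point of that set whose coordinate $u_i$ differs from those of the earlier points, and cut off $f_1$ so that it vanishes near the earlier values. Adding a suitable, arbitrarily small multiple of $f_1$ to $f$ makes $\mathcal T_f(B)$ nonzero at the new point and changes nothing at the earlier ones. Including the new point therefore lowers $\dim\mathcal N$. After finitely many steps we have $\ker\mathcal T_f\subset\mathcal N\subset\mathcal K_0$.

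Letting $\Omega$ run through a countable base of balls, we obtain the required residual set, which is dense by Baire's theorem.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Benenti}
S.\ Benenti, Special symmetric two-tensors, equivalent dynamical systems, cofactor and bi-cofactor systems, \emph{Acta Appl.\ Math.} \textbf{87} (2005) 33--91.

\bibitem{BM}
A.V.\ Bolsinov and V.S.\ Matveev, Splitting and gluing constructions for geodesically equivalent pseudo-Riemannian metrics, arXiv:0904.0535.

\bibitem{CS}
M.\ Crampin and W.\ Sarlet, A class of nonconservative Lagrangian systems on Riemannian manifolds, \emph{J.\ Math.\ Phys.} \textbf{42} (2001) 4313--4326.

\bibitem{Kaplansky}
I.\ Kaplansky, \emph{An Introduction to Differential Algebra} (Hermann, Paris, 1957).

\bibitem{KM}
V.\ Kiosak and V.S.\ Matveev, Proof of the projective Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility greater than two, \emph{Comm.\ Math.\ Phys.} \textbf{297} (2010) 401--426.

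\bibitem{LC}
T.\ Levi-Civita, Sulle trasformazioni delle equazioni dinamiche, \emph{Ann.\ Mat.\ Pura Appl.} (2) \textbf{24} (1896) 255--300.

\bibitem{LL}
H.R.\ Lewis and P.G.L.\ Leach, A direct approach to finding exact invariants for one-dimensional time-dependent classical Hamiltonians, \emph{J.\ Math.\ Phys.} \textbf{23} (1982) 2371--2374.

\bibitem{Lundmark}
H.\ Lundmark, Higher-dimensional integrable Newton systems with quadratic integrals of motion, \emph{Stud.\ Appl.\ Math.} \textbf{110} (2003) 257--296.

\bibitem{LW}
H.\ Lundmark and S.\ Rauch-Wojciechowski, Driven Newton equations and separable time-dependent potentials, \emph{J.\ Math.\ Phys.} \textbf{43} (2002) 6166--6194.

\bibitem{MB}
K.\ Marciniak and M.\ B{\l}aszak, Non-Hamiltonian systems separable by Hamilton-Jacobi method, \emph{J.\ Geom.\ Phys.} \textbf{58} (2008) 557--575.

\bibitem{MR}
K.\ Marciniak and S.\ Rauch-Wojciechowski, Separable systems of coordinates for triangular Newton equations, \emph{Stud.\ Appl.\ Math.} \textbf{118} (2007) 45--84.

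\bibitem{WML}
S.\ Rauch-Wojciechowski, K.\ Marciniak and H.\ Lundmark, Quasi-Lagrangian systems of Newton equations, \emph{J.\ Math.\ Phys.} \textbf{40} (1999) 6366--6398.

\bibitem{RP}
S.\ Rauch-Wojciechowski and M.\ Przybylska, When knowledge of a single integral of motion is sufficient for integration of Newton equations $\ddot q=M(q)$, \emph{Regul.\ Chaotic Dyn.} \textbf{30} (2025) 866--885.

\bibitem{RW}
S.\ Rauch-Wojciechowski and C.\ Waksj\"o, St\"ackel separability for Newton systems of cofactor type, arXiv:nlin/0309048.

\bibitem{SV}
W.\ Sarlet and W.\ Vanbiervliet, Geometric characterization of driven cofactor systems, \emph{J.\ Phys.\ A: Math.\ Theor.} \textbf{41} (2008) 042001.

\bibitem{SW}
W.\ Sarlet and G.\ Waeyaert, Driven cofactor systems and Hamilton-Jacobi separability, arXiv:1109.4274.

\bibitem{WS}
G.\ Waeyaert and W.\ Sarlet, Lifted tensors and Hamilton-Jacobi separability, arXiv:1407.4968.

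\end{thebibliography}
}

\end{document}
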